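\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\LARGE\sf{\bf Strict Inequality, Universality and Undecidability
for Site Percolation on Nested Lattices}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H\subset G$ be connected periodic graphs of dimension $d\ge2$.
We prove that the critical probability of site percolation is strictly
smaller on $G$ than on $H$ if and only if some edge of $G$ that is not in
$H$ lies on a doubly-infinite self-repelling path whose two ends escape in
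opposite directions. Neither planarity nor any symmetry other than
periodicity is assumed. When the critical probabilities agree, we show that
the two connectivity functions are comparable up to a constant, so that the
critical exponents $\beta,\gamma,\nu,\eta$ agree whenever they exist.
Finally, we prove that no algorithm can decide which alternative holds,
even when $d=2$ and $G$ is obtained from $H$ by adding one edge per period.
\end{abstract}

\section{Introduction}

The critical probability $p_c$ of percolation depends on the fine structure
of the lattice and is known exactly in very few cases. Much of what can be
said about it therefore comes from comparing one lattice with another. The
simplest comparison is between a lattice $G$ and a periodic subgraph $H$.
Clearly $p_c(G)\le p_c(H)$, and it is an old problem to say when the
inequality is strict. For site percolation the answer is not ``whenever
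$H\ne G$,'' since an added edge may be useless.

Sufficient conditions were given by Kesten~\cite[Chapter~10]{kesten} in two
dimensions, and then by Menshikov~\cite{menshikov}. Aizenman and
Grimmett~\cite{ag} introduced the method of essential enhancements, which
has become the standard approach (see~\cite{grimmett}, and~\cite{ms,lxz} for
the related problem of covering maps). The method combines a differential
inequality with a rerouting of two open paths near a pivotal site. Balister,
Bollob\'as and Riordan~\cite{bbr} showed that the rerouting lemma
of~\cite{ag} is false. They repaired the argument for site percolation on
$\Z^2$, $\Z^3$ and the triangular lattice, and left general lattices open.

To our knowledge, conditions that are both necessary and sufficient have so
far relied on planar topology. Camia~\cite{camia} proved that a monotonic
enhancement of a two-dimensional matching lattice can shift $p_c$ only if it
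is essential, and that nonessential ones preserve critical exponents and
scaling limits. Grimmett and Li~\cite{gl} treated a one-ended
quasi-transitive plane graph and its matching graph. They proved that the
two critical points differ exactly when some diagonal lies on a
doubly-infinite self-repelling path (see also~\cite{grimmett-paths}).

Here we solve the problem for all pairs of nested lattices, in every
dimension $d\ge2$. We give a geometric condition equivalent to strict
inequality. We show that when it fails the two lattices have the same
critical behavior. We also show that the condition is equivalent to the
halting problem, so it cannot be replaced by any criterion that can be
checked by an algorithm.

Our starting point is the key idea of~\cite{camia}. If a monotonic local
change helps to make a long connection, one can open further sites until the
change is seen to create a doubly-infinite path. If it cannot create such a
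path, it matters only near the endpoints of a connection, where its effect
costs a constant factor. In~\cite{camia} this is carried out with closed
loops of the matching lattice, and is combined with an exploration in which
a favorable local event has a fixed chance at every step.

On a general lattice there are no such loops. There is also a new obstacle:
two open paths can be forced to travel side by side for an arbitrarily long
distance, with no way of separating them. We do not try to reroute such
paths. We look instead at where they enter each of $L$ nested regions. If the
two entrances are far apart for some region, Camia's construction applies. If
they are close for every region, then at each stage a bounded number of
closed sites would stop the paths. This has a cost exponential in $L$, which
outweighs the polynomial volume of the regions. The same estimate, used once
inward and once outward, proves both directions of the criterion.

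The undecidability result uses the fact that a self-avoiding path can read
its own trail. This idea comes from the literature on domino
snakes~\cite{ehm,akkrs} (see~\cite{ab} for an overview). Our proofs use the
volume growth of lattices, so they do not cover the hyperbolic graphs
allowed in~\cite{gl}.

Section~\ref{preview} states the main results. Section~\ref{nested} contains
the definitions and basic tools, and Section~\ref{more} the quantitative
statements behind the main results. The proofs occupy
Sections~\ref{proof-strict}--\ref{proof-undec}, except for two geometric
lemmas, which are proved in Appendix~\ref{geometry}.

\section{Preview of the Main Results}\label{preview}

\subsection{Strict Inequality}

A {\bf lattice} of dimension $d$ is a connected, locally finite, simple graph
on which $\Z^d$ acts freely by automorphisms, with finitely many orbits of
sites. We always assume $d\ge2$, and write the action as $v\mapsto v+z$.
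Fix a representative of each orbit. The {\bf position}
$\pi(v)=(\pi_1(v),\dots,\pi_d(v))\in\Z^d$ of a site $v$ is the translation
that carries its representative to $v$.

Two lattices $H\subset G$ are {\bf nested} if $H$ is a subgraph of $G$ and
the action on $H$ is the restriction of that on $G$. Edges of $G$ that are
not edges of $H$ are called {\bf extra}. We allow $H$ to have fewer sites
than $G$, in which case all edges at the missing sites are extra.

A path is {\bf self-repelling} if its sites are distinct and only consecutive
ones are adjacent in $G$. A doubly-infinite path is {\bf transversal} if, for
some $i$, the coordinate $\pi_i$ tends to $-\infty$ along one end and to
$+\infty$ along the other. Throughout, $p_c$ refers to site percolation.

\begin{theorem}\label{criterion}
Let $H\subset G$ be nested lattices. Then $p_c(G)<p_c(H)$ if and only if $G$
contains a doubly-infinite, self-repelling, transversal path that uses an
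extra edge.
\end{theorem}

\subsection{Critical Exponents}

Let $P_p$ be the measure under which sites are open independently with
probability $p$, and fix a site $o$ of $H$ with $\pi(o)=0$. For a graph $K$,
let $\tau^K_p(x,y)$ be the probability that $x$ and $y$ are joined by an open
path of $K$. For $K=G$ or $H$, let $\theta^K(p)$ be the probability that the
open cluster of $o$ is infinite, let $\chi^K(p)$ be its mean size, and set
\[
\xi^K(p)^{-1}=-\lim_{n\to\infty}\frac1n\log\tau^K_p(o,o+n\e_1),
\]
where $\e_1,\dots,\e_d$ is the standard basis of $\Z^d$. The critical
exponents are defined, when the limits exist, by
\begin{align*}
\beta&=\lim_{p\downarrow p_c}\frac{\log\theta(p)}{\log(p-p_c)},&
\gamma&=-\lim_{p\uparrow p_c}\frac{\log\chi(p)}{\log(p_c-p)},\\
\nu&=-\lim_{p\uparrow p_c}\frac{\log\xi(p)}{\log(p_c-p)},&
d-2+\eta&=-\lim_{|z|\to\infty}\frac{\log\tau_{p_c}(o,o+z)}{\log|z|}.
\end{align*}

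\begin{theorem}\label{exponents}
Let $H\subset G$ be nested lattices with $p_c(G)=p_c(H)$. Each of the
exponents $\beta,\gamma,\nu,\eta$ exists for $G$ if and only if it exists for
$H$, and the two values are then equal.
\end{theorem}

\subsection{Undecidability}

A pair of nested lattices is specified by finite data, namely the orbits of
sites and edges of $G$ and a list of those that belong to $H$.

\begin{theorem}\label{undecidable}
Fix $d\ge2$. No algorithm decides, given nested lattices $H\subset G$ of
dimension $d$, whether $p_c(G)=p_c(H)$. This remains true if $G$ is required
to have the same sites as $H$ and a single orbit of extra edges. More
precisely, the set of pairs with $p_c(G)<p_c(H)$ is recursively enumerable,
and the halting problem reduces to it.
\end{theorem}

The reduction is explicit. Applied to a machine that searches for a
contradiction in ZFC, it gives two lattices of dimension two whose critical
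probabilities are equal if and only if ZFC is consistent.

\section{Nested Lattices}\label{nested}

\subsection{Notation and Standard Facts}

We write $|\cdot|$ for the supremum norm, and say that $u$ and $v$ are
{\bf within} $\rho$ if $|\pi(u)-\pi(v)|\le\rho$. Adjacency and connectedness
refer to $G$ unless another graph is named. All percolation parameters will
lie in $[\eps,1-\eps]$ for a fixed $\eps\in(0,1/2)$. The letter $C$ denotes
constants that depend only on $G$, $H$ and $\eps$, and may change from line
to line. Besides Russo's formula and Harris' inequality~\cite{grimmett}, we
use three facts.

\begin{itemize}
\item[(F1)] On every lattice, $0<p_c<1$ and there is almost surely at most
one infinite open cluster (see~\cite{bk} and~\cite[Chapter~7]{lp}). By
Harris' inequality and mixing, it follows that
$\tau_p(o,o+z)\ge\theta(p)^2$ and that $\tau_p(o,o+z)\to\theta(p)^2$ as
$|z|\to\infty$.

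\item[(F2)] Fix $n$ of the independent Bernoulli variables. If every
configuration in an event $E$ can be turned into one in $F$ by changing only
these variables, then $P(E)\le\eps^{-n}P(F)$. To see this, condition on all
the other variables.

\item[(F3)] Reimer's inequality~\cite{reimer}: for a product measure on
$\{0,1\}^S$ with $S$ finite, $P(E\,\square\,F)\le P(E)P(F)$ for all events
$E$ and $F$. Here $E\,\square\,F$ is the event that there are disjoint sets
$S_1,S_2\subset S$ such that the states on $S_1$ guarantee $E$ and the states
on $S_2$ guarantee $F$.
\end{itemize}

The following device lets us work with subsets of $\Z^d$ in place of $G$.
Choose a finite connected set $D$ of sites containing all sites with position
in $\{0,\e_1,\dots,\e_d\}$. For $\Lambda\subset\Z^d$, let
\[
I(\Lambda)=\bigcup_{z\in\Lambda}(D+z),\qquad
Z(\Lambda)=I(\Lambda)\cup\{\text{neighbors of sites of }I(\Lambda)\}.
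\]
Fix an integer $r\ge1$ such that $|\pi|\le r$ on $Z(\{0\})$. The next three
properties are immediate, and will often be used without comment.

\begin{itemize}
\item[(B1)] Adjacent sites are within $r$.
\item[(B2)] $I(\Lambda)$ contains every site with position in $\Lambda$, and
every site of $Z(\Lambda)$ has position at distance at most $r$ from
$\Lambda$.
\item[(B3)] No site of $I(\Lambda)$ has a neighbor outside $Z(\Lambda)$. If
$\Lambda$ is connected in the nearest-neighbor sense, then $I(\Lambda)$ is
connected.
\end{itemize}

\subsection{Strongly Essential Pairs}

We call the pair $(H,G)$ {\bf strongly essential} if it satisfies the path
condition of Theorem~\ref{criterion}. This condition has a finite version.

\begin{definition}\label{def-bridge}
Let $m\ge2r$ be an integer. A {\bf bridge} of width $m$ in direction $i$ is a
pair of disjoint, finite, connected sets $\Pi^-,\Pi^+$ such that exactly one
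edge of $G$ joins them, this edge is extra, and
\[
\min_{\Pi^-}\pi_i\le-m,\quad \max_{\Pi^-}\pi_i\le m-3r,\quad
\max_{\Pi^+}\pi_i\ge m,\quad \min_{\Pi^+}\pi_i\ge-m+3r.
\]
\end{definition}

One can fill in a half-space on each side of a bridge without creating a
second connection. Indeed, by (B1) and (B2), the sets
\begin{equation}\label{saturate}
\Pi^-\cup Z(\{z:z_i\le-m\})\quad\text{and}\quad
\Pi^+\cup Z(\{z:z_i\ge m\})
\end{equation}
are disjoint, and the edge of the bridge is the only edge between them.

We say that $\pi_i\to+\infty$ on an infinite set $S$ if, for every $t$, all
but finitely many sites of $S$ have $\pi_i\ge t$, and similarly for
$-\infty$. The next lemma is proved in Appendix~\ref{geometry}.

\begin{lemma}\label{equivalent}
The following are equivalent.
\begin{itemize}
\item[(a)] $(H,G)$ is strongly essential.
\item[(b)] For some $i$ there are disjoint, infinite, connected sets
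$S^-,S^+$, with $\pi_i\to\pm\infty$ on $S^\pm$, that are joined by an edge of
$G$ but by no edge of $H$.
\item[(c)] There is a bridge in some direction.
\item[(d)] For some $m$ there is a bridge of width $m$ in every direction.
\end{itemize}
\end{lemma}

\subsection{Narrow Entrances}\label{entrances}

Let $K$ be a fixed graph with the same sites as $G$ and a subset of its
edges. Let $Z$ be a set of sites and let $u,v\notin Z$. Write $\cR$ and $\cG$
for the open clusters of $u$ and $v$ in $K$ after the sites of $Z$ have been
removed. (The cluster of a closed site is empty.) The {\bf entrance sets} of
$Z$ are
\begin{align*}
\cA&=\{a\in Z: a\text{ is $K$-adjacent to $\cR$ but not to $\cG$}\},\\
\cB&=\{b\in Z: b\text{ is $K$-adjacent to $\cG$ but not to $\cR$}\},\\
\cC&=\{c\in Z: c\text{ is $K$-adjacent to both $\cR$ and $\cG$}\}.
\end{align*}
They are determined by the states of the sites outside $Z$. An open $K$-path
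from $u$ to $Z$ first meets $Z$ in $\cA\cup\cC$, and an open site of $\cC$
connects $u$ to $v$.

Suppose that $\cA$ and $\cB$ are both nonempty. Then $u\in\cR$, $v\in\cG$ and
$\cR\cap\cG=\emptyset$. In this case we call $Z$ {\bf $\rho$-narrow} if every
$a\in\cA$ is within $\rho$ of every $b\in\cB$, and {\bf $\rho$-wide}
otherwise. For a sequence of sets $Z_k$, the subscript $k$ will be attached
to all of these objects.

\begin{lemma}\label{narrow}
Let $Z_1\supset\dots\supset Z_n$ be such that $u,v\notin Z_1$ and no site of
$Z_{k+1}$ has a neighbor outside $Z_k$. Let $E_k$ be the event that $Z_k$ is
$\rho$-narrow and $\cA_k$ contains an open site. There is $\lambda<1$,
depending only on $G$, $\rho$ and $\eps$, such that
\[
P_p(E\cap E_1\cap\dots\cap E_n)\le\lambda^nP_p(E)
\]
for every event $E$ determined by the sites outside $Z_1$.
\end{lemma}

\noindent{\bf Proof.}
Let $\mathcal F_k$ be generated by the states of the sites outside $Z_k$.
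Since $\cA_k\subset Z_k\setminus Z_{k+1}$, we have $E_k\in\mathcal F_{k+1}$
for $k<n$. Let $J$ be the number of sites within $\rho$ of a given site. When
$Z_k$ is $\rho$-narrow, $\cA_k$ has at most $J$ sites. These sites are
determined by $\mathcal F_k$ and their states are independent of it. Hence
$P_p(E_k\mid\mathcal F_k)\le1-\eps^J=:\lambda$. Now condition successively on
$\mathcal F_n,\dots,\mathcal F_1$. \fbox{}

\medskip
The same definitions and proof apply on a large toroidal quotient of $G$.

\subsection{Two Examples}

1) Let $S\subsetneq S'$ be finite symmetric generating sets of $\Z^d$ not
containing $0$, and let $H\subset G$ be their Cayley graphs. Take
$v\in S'\setminus S$, and let $g\in S'$ maximize $\langle g,v\rangle$.
Consider the path
\[
\dots,-2g,\,-g,\,0,\,v,\,v+g,\,v+2g,\dots
\]
Up to sign, two nonconsecutive sites differ by $kg$ with $k\ge2$ or by $v+kg$
with $k\ge1$. These vectors have inner product with $v$ larger than
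$\langle g,v\rangle$, so they are not in $S'$. The path is thus
self-repelling and transversal, and Theorem~\ref{criterion} gives
$p_c(G)<p_c(H)$.

2) Replace each site of a lattice by two twins and each edge by the four
edges between the corresponding twins. Call the result $H$, and let $G$ be
obtained by joining each site to its twin. Twins have the same other
neighbors, so a self-repelling path that uses an extra edge cannot be
continued. Hence $p_c(G)=p_c(H)$.

\section{Quantitative Results}\label{more}

\subsection{The Strongly Essential Case}

We interpolate between $H$ and $G$ on the torus $G/N\Z^d$. Sites are open
with probability $p$ and extra edges are {\bf active} with probability $s$,
all independently. An edge is {\bf usable} if it is an edge of $H$ or an
active extra edge. For two sites $x$ and $y$ of the torus, let $f(p,s)$ be
the probability that they are joined by a path of open sites and usable
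edges.

\begin{lemma}\label{differential}
Suppose that $(H,G)$ is strongly essential. There are $C$ and $N_0$ such
that, for all $N\ge N_0$, all $x,y$ and all $p,s\in[\eps,1-\eps]$,
\[
\partial_pf\le C\,(\partial_sf+f).
\]
\end{lemma}

\subsection{The Remaining Case}

For $B\subset\Z^{d-1}$, let $\varphi^K_p(n,B)$ be the probability that some
open path of $K$ joins $\{\pi_1\le0\}$ to $\{\pi_1\ge n\}$ using only sites
with $(\pi_2,\dots,\pi_d)\in B$.

\begin{theorem}\label{comparison}
Suppose that $(H,G)$ is not strongly essential. There is $C$ such that, for
all $p\in[\eps,1-\eps]$, all sites $x,y$ of $H$, all $n>4r$ and all $B$,
\begin{gather}
\tau^H_p(x,y)\le\tau^G_p(x,y)\le C\,\tau^H_p(x,y),\label{tau}\\
\theta^H(p)\le\theta^G(p)\le C\,\theta^H(p),\label{theta}\\
\chi^H(p)\le\chi^G(p)\le C\,\chi^H(p),\qquad \xi^G(p)=\xi^H(p),\label{chi}\\
\varphi^H_p(n,B)\le\varphi^G_p(n,B)\le\varphi^H_p(n-4r,B).\label{cross}
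\end{gather}
\end{theorem}

\section{Proofs of the Strict Inequality Results}\label{proof-strict}

\noindent{\bf Proof of Lemma~\ref{differential}.}
Pivotality always refers to the event that $x$ is joined to $y$. By Russo's
formula,
\[
\partial_pf=\sum_wP(w\text{ is pivotal}),\qquad
\partial_sf=\sum_eP(e\text{ is pivotal}),
\]
where $w$ runs over sites and $e$ over extra edges. By Lemma~\ref{equivalent}
we can fix a bridge of width $m$ in each direction. Choose an integer
$M\ge m$ such that $|\pi|\le M$ on all these bridges, and set $\rho=2M+2r$.
Let $L\ge1$ be an integer, to be chosen at the end. Constants written $C_L$
may depend on $L$, while those written $C$ do not. We take $N$ so large that
the regions used below are isomorphic to the corresponding regions of $G$.

Fix a site $w$ and translate so that $\pi(w)=0$. For $0\le k\le L$, put
\[
t_k=M+(L-k)r,\qquad\Lambda_k=[-t_k,t_k]^d\cap\Z^d,\qquad Z_k=Z(\Lambda_k).
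\]
Then $w\in I(\Lambda_k)$ and $Z_{k+1}\subset I(\Lambda_k)$. Let
$W=\{|\pi|\le t_0+2r\}$, a set that contains $Z_0$ and all its neighbors.

There are at most $C_L$ choices of $w$ for which $W$ contains $x$ or $y$.
Each is pivotal with probability at most $f/p$, so together they contribute
at most $C_Lf$ to $\partial_pf$. From now on assume that $x,y\notin W$. We
use the notation of Section~\ref{entrances} with $u=x$, $v=y$ and $K$ the
graph of usable edges. Narrow and wide mean $\rho$-narrow and $\rho$-wide.

\medskip\noindent\emph{Step 1: a wide entrance.} We claim that
\begin{equation}\label{wide}
P(\text{some $Z_k$ is wide})\le C_L\sum_{e\subset W}P(e\text{ is pivotal}).
\end{equation}
Suppose that $a\in\cA_k$ and $b\in\cB_k$ are not within $\rho$. Choose
$z,z'\in\Lambda_k$ with $a\in Z(\{z\})$ and $b\in Z(\{z'\})$. Then
$|z-z'|>2M$. Exchanging the roles of $x$ and $y$ if necessary, we may assume
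that $z'_i-z_i>2M$ for some $i$. Put $h=z_i+M$.

Let $(\Pi^-,\Pi^+)$ be our bridge in direction $i$ translated by $h\e_i$, and
let $e$ be its edge. All its sites have positions in
$h\e_i+[-M,M]^d$, and hence in $\Lambda_k$. Define
\begin{align*}
S^-&=\Pi^-\cup I(\{\zeta\in\Lambda_k:\zeta_i\le h-m\}),\\
S^+&=\Pi^+\cup I(\{\zeta\in\Lambda_k:\zeta_i\ge h+m\}).
\end{align*}
Both sets are connected and contained in $I(\Lambda_k)$. The first contains
$D+z$ and the second contains $D+z'$, so $S^-\cup\{a\}$ and $S^+\cup\{b\}$
are also connected. By~(\ref{saturate}), these last two sets are disjoint and
$e$ is the only edge between them.

Now change the configuration as follows. Open the sites of
$S^-\cup S^+\cup\{a,b\}$. Close all other sites of $W$, except those of
$\cR_k\cup\cG_k$. Activate all extra edges with both endpoints in $Z_k$. In
the new configuration, each of
\[
X=\cR_k\cup\{a\}\cup S^-\quad\text{and}\quad Y=\cG_k\cup\{b\}\cup S^+
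\]
is open and connected by usable edges. These sets are disjoint, $x\in X$ and
$y\in Y$. We check that $e$ is the only usable edge from $X$ to an open site
outside $X$.
\begin{itemize}
\item Consider the usable edges at $\cR_k$, which have not changed. No site
outside $Z_k$ has been opened, so they lead to no open site outside
$Z_k\cup\cR_k$. Inside $Z_k$, they do not lead to $S^\pm$ by (B3), nor to $b$
since $b\in\cB_k$.
\item The open neighbors of $a$ outside $Z_k$ lie in $\cR_k\cup\cG_k$, and no
usable edge joins $a$ to $\cG_k$.
\item The sites of $S^-$ have no neighbors outside $Z_k$. Within $Z_k$, the
only edge from $S^-\cup\{a\}$ to another open site is $e$.
\end{itemize}
Thus $e$ is pivotal. Only variables in $W$ were changed, so (F2)
gives~(\ref{wide}).

\medskip\noindent\emph{Step 2: narrow entrances.}
Suppose that $w$ is pivotal. Since $w\in I(\Lambda_k)$, it belongs to no
entrance set. All sites of $\cC_k$ are therefore closed, for otherwise $x$
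would be joined to $y$ without $w$. Take a path that joins $x$ to $y$ when
$w$ is open. It must pass through $w$. Its first site in $Z_k$ is an open
site of $\cA_k$, and its last site in $Z_k$ belongs to $\cB_k$. So every
$Z_k$ is either wide or narrow.

Let $E(w)$ be the event that $Z_0$ is narrow and all sites of $\cC_0$ are
closed. If $w$ is pivotal and no $Z_k$ is wide, then $E(w)$ and the events
$E_1,\dots,E_L$ of Lemma~\ref{narrow} all occur. Given the edge variables,
$E(w)$ is determined by the sites outside $Z_1$. Applying Lemma~\ref{narrow}
conditionally on the edge variables, we get
\begin{equation}\label{trap}
P(w\text{ is pivotal and no $Z_k$ is wide})\le\lambda^LP(E(w)).
\end{equation}

\medskip\noindent\emph{Step 3: a bound on $P(E(w))$.}
For $a\in Z_0$, let $T_a=I(\pi(a)+\{-2\rho,\dots,2\rho\}^d)$. This is a
connected set of bounded size. On the event $E(w)\cap\{a\in\cA_0\}$ it
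contains both $\cA_0$ and $\cB_0$.

Starting from a configuration in this event, close all sites of $\cA_0$. The
cluster of $x$ is now exactly $\cR_0$, so $x$ is not joined to $y$. Next,
open the sites of $T_a$ and activate the extra edges inside $T_a$, one at a
time. At the end $x$ is joined to $y$, so at some stage a site or an extra
edge of $T_a$ is pivotal. By (F2),
\[
P(E(w),\,a\in\cA_0)\le C\sum_{g}P(g\text{ is pivotal}),
\]
where $g$ runs over the sites and extra edges of $T_a$. A given $g$ arises
from at most $CL^d$ pairs $(w,a)$. Summing over these pairs gives
\begin{equation}\label{contact}
\sum_wP(E(w))\le CL^d(\partial_pf+\partial_sf).
\end{equation}

Summing~(\ref{wide}) and~(\ref{trap}) over $w$ and using~(\ref{contact}), we
obtain
\[
\partial_pf\le C_Lf+C_L\,\partial_sf
+CL^d\lambda^L(\partial_pf+\partial_sf).
\]
Neither $C$ nor $\lambda$ depends on $L$. Choosing $L$ with
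$CL^d\lambda^L\le1/2$ proves the lemma. \fbox{}

\bigskip
\noindent{\bf Proof of Theorem~\ref{criterion}, ``if'' direction.}
Let $p_0=p_c(H)$ and choose $\eps<1/4$ with $2\eps<p_0<1-2\eps$. Let $C$ be
the constant of Lemma~\ref{differential} and put $\delta=\min\{\eps,1/(4C)\}$.
Along the segment $(p,s)=(p_0+\delta-2\delta t,\ 1/4+t/2)$, $0\le t\le1$, we
have
\[
\frac{df}{dt}=-2\delta\,\partial_pf+\frac12\,\partial_sf\ge-\frac12f.
\]
Since $f$ is increasing in $s$, it follows that
\begin{equation}\label{integrated}
f(p_0-\delta,1)\ge f(p_0-\delta,3/4)\ge\tfrac12f(p_0+\delta,1/4)
\ge\tfrac12f(p_0+\delta,0).
\end{equation}

Take $x=o$ and $y=o+z$, and let $N\to\infty$. By (F1),
\[
\liminf_{N\to\infty}f(p_0+\delta,0)\ge\tau^H_{p_0+\delta}(o,o+z)
\ge\theta^H(p_0+\delta)^2.
\]
For large $N$, the left side of~(\ref{integrated}) is at most the
$P_{p_0-\delta}$-probability that $o$ is joined in $G$ to
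$\{|\pi|\ge|z|\}$. Letting $|z|\to\infty$ gives
$\theta^G(p_0-\delta)\ge\frac12\theta^H(p_0+\delta)^2>0$. Hence
$p_c(G)\le p_c(H)-\delta$. \fbox{}

\section{Proofs of the Universality Results}\label{proof-univ}

Until the final proof of this section, we assume that $(H,G)$ is not strongly
essential. An {\bf intermediate graph} is a graph on the sites of $G$ whose
edges are all those of $H$ and some of the extra ones.

\subsection{The Effect of One Extra Edge}

Let $K$ be an intermediate graph and let $e=uv$ be an extra edge not in $K$.
Translate everything so that $\pi(u)=0$. We now explore outward from $e$. For
$k\ge1$, put
\[
\Gamma_k=\{z\in\Z^d:|z|>(k+1)r\},\qquad Z_k=Z(\Gamma_k).
\]
Then $u,v\notin Z_1$ and $Z_{k+1}\subset I(\Gamma_k)$. We use the notation of
Section~\ref{entrances} for $K$, $u$, $v$ and these sets. The first lemma is
our version of the key observation of~\cite{camia}.

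\begin{lemma}\label{never-wide}
In every configuration, no $Z_k$ is $5r$-wide.
\end{lemma}

\noindent{\bf Proof.}
Suppose that $a\in\cA_k$ and $b\in\cB_k$ are not within $5r$. Choose
$z,z'\in\Gamma_k$ with $a\in Z(\{z\})$ and $b\in Z(\{z'\})$. Exchanging the
roles of $u$ and $v$ if necessary, we have $z'_i-z_i>3r$ for some $i$.

There is a nearest-neighbor ray $\Lambda^-\subset\Gamma_k$ that starts at
$z$, never increases the $i$th coordinate, and eventually moves only in
direction $-\e_i$. Indeed, if $|z_j|>(k+1)r$ for some $j\ne i$, move in
direction $-\e_i$ at once. Otherwise $|z_i|>(k+1)r$, and we first move in a
direction $\e_j$ with $j\ne i$ until the $j$th coordinate exceeds $(k+1)r$.
Define a ray $\Lambda^+$ from $z'$ in the same way, with $+\e_i$ in place of
$-\e_i$. Put
\[
S^-=\cR_k\cup\{a\}\cup I(\Lambda^-),\qquad
S^+=\cG_k\cup\{b\}\cup I(\Lambda^+).
\]
These sets are infinite and connected, and $\pi_i\to\pm\infty$ on $S^\pm$.

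By (B1) and (B2), the subsets $Z(\Lambda^-)\ni a$ and $Z(\Lambda^+)\ni b$ of
$Z_k$ are disjoint and not adjacent. By (B3), $I(\Lambda^\pm)$ is not
adjacent to $\cR_k\cup\cG_k$. By definition, no edge of $K$ joins $\cR_k$ to
$\cG_k\cup\{b\}$, or $\cG_k$ to $a$. So $S^-$ and $S^+$ are disjoint, and no
edge of $K$ joins them. In particular no edge of $H$ does. But they are
joined by $e$. Condition (b) of Lemma~\ref{equivalent} therefore holds,
contrary to our assumption. \fbox{}

\begin{lemma}\label{one-edge}
There are $C$ and $\lambda<1$, independent of $K$ and $e$, such that the
following holds. If $n\ge1$ and neither $x$ nor $y$ is within $(n+2)r$ of
$u$, then
\[
\tau^{K+e}_p(x,y)-\tau^K_p(x,y)\le Cn^d\lambda^n\,\tau^G_p(x,y).
\]
\end{lemma}

\noindent{\bf Proof.}
The finite set $W=\{|\pi|\le(n+2)r\}$ contains the complement of $Z_n$ and
all its neighbors. Let $T$ be the event that $u$ and $v$ are each joined to
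$Z_n$ by an open $K$-path, but are not joined to each other by an open
$K$-path in $W$. This event depends only on the sites of $W$.

On $T$, for each $k\le n$, the set $\cC_k$ contains no open site. Hence
$\cA_k$ and $\cB_k$ both contain open sites, and $Z_k$ is $5r$-narrow by
Lemma~\ref{never-wide}. Lemma~\ref{narrow} now gives
\begin{equation}\label{two-arm}
P_p(T)\le\lambda^n.
\end{equation}

For $a\in W$, let $F_a$ be the event that each of $x$ and $y$ is joined by an
open $G$-path to some site within $6r$ of $a$. On $F_a$, opening the set
$I(\pi(a)+\{-6r,\dots,6r\}^d)$ joins $x$ to $y$ in $G$. By (F2),
\begin{equation}\label{near}
P_p(F_a)\le C\,\tau^G_p(x,y).
\end{equation}

Suppose now that $x$ is joined to $y$ in $K+e$ but not in $K$. Then $u$ is
not joined to $v$ in $K$. There are disjoint open self-avoiding $K$-paths
from $u$ and from $v$, one ending at $x$ and the other at $y$. Let $a$ and
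$b$ be their first sites in $Z_n$. Then $a\in\cA_n$ and $b\in\cB_n$, so $a$
and $b$ are within $5r$. Both lie in $W$, so neither is $x$ or $y$.

The parts of the two paths up to and including $a$ and $b$, together with the
closed sites of $W$, guarantee $T$. The parts strictly after $a$ and $b$
guarantee $F_a$. These two sets of sites are disjoint, so
$T\,\square\,F_a$ occurs. We apply (F3) with the paths in the definition of
$F_a$ restricted to a finite box, and then let the box grow. This yields
\[
\tau^{K+e}_p(x,y)-\tau^K_p(x,y)\le\sum_{a\in W}P_p(T)\,P_p(F_a).
\]
Since $W$ has at most $Cn^d$ sites, the lemma follows from~(\ref{two-arm})
and~(\ref{near}). \fbox{}

\subsection{The Critical Exponents and Crossing Probabilities}

\noindent{\bf Proof of Theorem~\ref{comparison}.}
The lower bounds hold because $H\subset G$.

To prove~(\ref{tau}), fix $x,y$ in $H$. For each extra edge $e$ choose an
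endpoint $u$, and put
\[
\ell(e)=\min\{|\pi(u)-\pi(x)|,\ |\pi(u)-\pi(y)|\}.
\]
At most $C\ell^{d-1}$ extra edges have $\ell(e)=\ell\ge1$. If
$\ell(e)\ge4r$, Lemma~\ref{one-edge} applies with
$n=\lfloor\ell(e)/r\rfloor-3$. Hence we can choose $\ell_0\ge4r$, independent
of $x$, $y$ and $p$, such that the factors $Cn^d\lambda^n$ of the edges with
$\ell(e)>\ell_0$ sum to at most $1/2$.

Let $K_0$ be the intermediate graph whose extra edges are those with
$\ell(e)\le\ell_0$. Add the other extra edges to $K_0$ one at a time. Every
finite path of $G$ is present after finitely many steps, so summing
Lemma~\ref{one-edge} gives
$\tau^G_p(x,y)-\tau^{K_0}_p(x,y)\le\frac12\tau^G_p(x,y)$. Thus
\[
\tau^G_p(x,y)\le2\,\tau^{K_0}_p(x,y).
\]

Let $W_x$ and $W_y$ be the sets of sites within $\ell_0+r$ of $x$ and of $y$.
If they meet, then $x$ and $y$ are at bounded distance in $H$. In that case
$\tau^H_p(x,y)\ge1/C$, and~(\ref{tau}) is trivial. Suppose they are disjoint.
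Every extra edge of $K_0$ lies inside $W_x$ or inside $W_y$. So an open
$K_0$-path from $x$ to $y$, followed from its last site in $W_x$ to the next
site in $W_y$, is a path of $H$. Since $H$ is connected and periodic, the
sites of $H$ in $W_x$ lie in an $H$-connected set of bounded size, and so do
those in $W_y$. Opening these two sets joins $x$ to $y$ in $H$. By (F2),
$\tau^{K_0}_p(x,y)\le C\tau^H_p(x,y)$, which proves~(\ref{tau}).

Taking $x=o$, $y=o+z$ and $|z|\to\infty$ in~(\ref{tau}) gives~(\ref{theta}),
by (F1). The equality of the correlation lengths is immediate
from~(\ref{tau}). For any site $y$ of $G$, opening $D+\pi(y)$ shows that
$\tau^G_p(o,y)\le C\tau^G_p(o,o+\pi(y))$. Summing over $y$ and
using~(\ref{tau}) completes the proof of~(\ref{chi}).

For~(\ref{cross}), let $Q$ be the set of sites of an open $G$-path as in the
definition of $\varphi^G_p(n,B)$. Let $z$ and $z'$ be the positions of its
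endpoints, with $z_1\le0$ and $z'_1\ge n$. By Lemma~\ref{extraction} below,
the connected set
\[
Q\cup I(\{z-k\e_1:k\ge0\})\cup I(\{z'+k\e_1:k\ge0\})
\]
contains a self-repelling path along which $\pi_1$ runs from $-\infty$ to
$+\infty$. By assumption, this path uses no extra edge. Follow it from its
last site with $\pi_1\le2r$ to the next site with $\pi_1\ge n-2r$. All sites
of this segment satisfy $r<\pi_1<n-r$, so they belong to $Q$. The segment is
therefore an open path of $H$ with $(\pi_2,\dots,\pi_d)\in B$, and
translation by $-2r\e_1$ gives~(\ref{cross}). \fbox{}

\bigskip
\noindent{\bf Proof of Theorem~\ref{criterion}, ``only if'' direction, and of
Theorem~\ref{exponents}.}
If $(H,G)$ is not strongly essential, then~(\ref{theta}) holds for every
$\eps$, so $p_c(G)=p_c(H)$. This completes the proof of
Theorem~\ref{criterion}.

Conversely, if $p_c(G)=p_c(H)$, then the pair is not strongly essential by
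Section~\ref{proof-strict}. So (\ref{tau})--(\ref{chi}) hold with one
constant in a neighborhood of $p_c$. Taking logarithms proves
Theorem~\ref{exponents}. \fbox{}

\section{Proof of the Undecidability Result}\label{proof-undec}

\subsection{Scanners}

A {\bf scanner} has a finite alphabet containing a blank letter, and a finite
set of states, some of which are called {\bf reading} states. It has an
initial state $q_0$ and a halting state $q_h\ne q_0$, neither of them a
reading state. It starts at the origin of $\Z^2$ in state $q_0$.

When the scanner is at the cell $z$ in state $q$, its input $a$ is the letter
in the cell $z-\e_2$ if $q$ is a reading state, and the blank otherwise. It
writes a letter in $z$. Then, unless $q=q_h$, it takes a step in
$\{\e_1,-\e_1,\e_2\}$ and passes to a state other than $q_0$. The letter, the
step and the new state are functions of $(q,a)$. The scanner is {\bf proper}
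if its run never visits a cell twice and reads only cells that it has already
written.

\begin{lemma}\label{scanner}
From a Turing machine one can compute a proper scanner that reaches $q_h$ if
and only if the machine halts on the empty tape.
\end{lemma}

\noindent{\bf Proof.}
This is the usual simulation by sweeps. We may assume that the head of the
machine moves at every step. Each row written by the scanner holds a tape
configuration between two end markers, with the state of the machine attached
to the square under the head. The scanner writes row $0$ from left to right
without reading. It consists of a marker, the initial square and a marker.

After writing the last marker of a row, the scanner steps up, writes a marker
without reading, and sweeps in the opposite direction, copying the row below.
It makes three exceptions to this copying.
\begin{itemize}
\item If it reads the square under the head, and the next move of the machine
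is in the direction of the sweep, it writes the new tape symbol and attaches
the new state to the next square.
\item If it reads a marker, it treats it as a blank tape square. It then
takes one more step and writes a marker without reading, which ends the row.
\item If it reads a halting state of the machine, it passes to $q_h$.
\end{itemize}
This requires only finitely many states, and the scanner is proper. Until the
machine halts, every two consecutive sweeps perform at least one of its
steps. \fbox{}

\subsection{The Lattices of a Scanner}

Fix a proper scanner and regard $\Z^2$ as a subset of $\Z^d$. A {\bf node} is
a quadruple $\mu=(z,q,a,g)$. Here $z\in\Z^d$ is its cell, $q$ is a state, and
$a$ is a letter, which must be blank if $q$ is not a reading state. The entry
$g$ records the previous step: $g=0$ if $q=q_0$, and
$g\in\{\e_1,-\e_1,\e_2\}$ otherwise. We say that $\mu$ {\bf writes} the
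letter prescribed by $(q,a)$.

A node $\mu'=(z',q',a',g')$ is a {\bf successor} of $\mu$, and $\mu$ a
{\bf predecessor} of $\mu'$, if $q\ne q_h$, the pair $(q,a)$ prescribes the
step $g'$ and the state $q'$, and $z'=z+g'$. Two distinct nodes
{\bf conflict} in either of the following cases:
\begin{itemize}
\item they have the same cell;
\item one of them is $(z,q,a,g)$ with $q$ a reading state, while the other
has cell $z-\e_2$ and writes a letter different from $a$.
\end{itemize}

The lattice $H$ has two sites $\mu^-,\mu^+$ for each node $\mu$, both
positioned at its cell. It also has two sites $b_z,h_z$ at each $z\in\Z^d$.
Its edges join
\begin{itemize}
\item[(i)] $\mu^-$ to $\kappa^-$ and $\mu^+$ to $\kappa^+$, if $\kappa$ is a
successor of $\mu$;
\item[(ii)] each of $\mu^-,\mu^+$ to each of $\kappa^-,\kappa^+$, if $\mu$
and $\kappa$ conflict;
\item[(iii)] $h_z$ to $b_z$, and $h_z$ to both sites of every node with cell
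$z$;
\item[(iv)] $b_z$ to $b_{z'}$, if $z$ and $z'$ are nearest neighbors;
\item[(v)] $\mu^-$ to $b_{z-\e_1}$ and $\mu^+$ to $b_{z+\e_1}$, if $\mu$ has
cell $z$ and state $q_h$.
\end{itemize}
The graph $H$ is periodic and locally finite, and it is connected by (iii)
and (iv). Each cell has exactly one node $\mu$ with state $q_0$. We obtain
$G$ by adding the edge $\mu^-\mu^+$ for each such node. Thus $H\subset G$ are
nested lattices with the same sites and one orbit of extra edges.

The run of the scanner determines a sequence of nodes $\mu_0,\mu_1,\dots$,
each a successor of the previous one. Since the scanner is proper, no two of
them conflict.

\begin{lemma}\label{reduction}
The pair $(H,G)$ is strongly essential if and only if the scanner reaches
$q_h$.
\end{lemma}

\noindent{\bf Proof.}
Suppose that the run ends with a node $\mu_n$ in state $q_h$ at the cell $z$.
Put
\[
S^\pm=\{\mu_0^\pm,\dots,\mu_n^\pm\}\cup\{b_{z\pm k\e_1}:k\ge1\}.
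\]
These sets are disjoint and connected, and $\pi_1\to\pm\infty$ on $S^\pm$.
They are joined by the extra edge $\mu_0^-\mu_0^+$. No edge of $H$ joins
them, because the nodes of the run do not conflict and only $\mu_n$ has state
$q_h$. By Lemma~\ref{equivalent}, the pair is strongly essential.

Now suppose that the run is infinite. Consider a doubly-infinite
self-repelling path that uses an extra edge. After a translation, this edge
is $\mu_0^-\mu_0^+$. Write the two halves of the path as $(x_k^-)_{k\ge0}$
and $(x_k^+)_{k\ge0}$, with $x_0^\pm=\mu_0^\pm$. We show by induction that
$x_k^\pm=\mu_k^\pm$ for all $k$.

Assume this up to index $k$. The site $x_{k+1}^+$ is a neighbor of $\mu_k^+$.
It differs from $\mu_j^\pm$ for all $j\le k$, and it is adjacent to no
$\mu_j^-$ with $j\le k$. A neighbor of $\mu_k^+$ along an edge of type (ii)
or (iii) is also adjacent to $\mu_k^-$, so it is excluded. There is no edge
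of type (v) at $\mu_k^+$, and an extra edge could only lead to $\mu_k^-$.
Hence $x_{k+1}^+=\kappa^+$, where $\kappa$ is a predecessor or a successor of
$\mu_k$. Moreover, $\kappa$ neither equals nor conflicts with any of
$\mu_0,\dots,\mu_k$.

The node $\mu_0$ has no predecessor. For $k\ge1$, every predecessor of
$\mu_k$ has the same cell as $\mu_{k-1}$, so it equals or conflicts with
$\mu_{k-1}$. Therefore $\kappa$ is a successor of $\mu_k$, and it agrees with
$\mu_{k+1}$ except possibly in its letter. The letters can differ only in a
reading state. But then $\kappa$ would conflict with the earlier node of the
run in the cell below it. So $\kappa=\mu_{k+1}$. The same argument applies to
$x_{k+1}^-$, which completes the induction.

The two halves of the path thus visit the same sequence of positions, and the
path is not transversal. \fbox{}

\bigskip
\noindent{\bf Proof of Theorem~\ref{undecidable}.}
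By Lemmas~\ref{scanner} and~\ref{reduction} and Theorem~\ref{criterion}, from
a Turing machine we can compute nested lattices, with the same sites and one
orbit of extra edges, such that $p_c(G)<p_c(H)$ if and only if the machine
halts on the empty tape. This is the required reduction.

For recursive enumerability, note that $D$ and $r$ can be computed from the
description of $G$. By Theorem~\ref{criterion} and Lemma~\ref{equivalent},
strict inequality holds if and only if there is a bridge. A bridge is a
finite object, and if one exists it is found by exhaustive search. \fbox{}

\begin{remark}
When the run is infinite, the sites $\mu_k^\pm$ form a doubly-infinite
self-repelling path through an extra edge, and yet $p_c(G)=p_c(H)$. So the
word ``transversal,'' which is not needed for the matching pairs
of~\cite{gl}, cannot be removed from Theorem~\ref{criterion}.
\end{remark}

\appendix
\refstepcounter{section}
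\section*{Appendix \thesection: Transversal Paths and Bridges}
\label{geometry}

\begin{lemma}\label{extraction}
Let $W$ be a connected set of sites on which $\pi_i$ is unbounded above and
below. Suppose that $W\cap\{|\pi_i|\le t\}$ is finite for every $t$. Then $W$
contains a doubly-infinite self-repelling path along which $\pi_i$ tends to
$-\infty$ at one end and to $+\infty$ at the other.
\end{lemma}

\noindent{\bf Proof.}
We work in the subgraph of $G$ induced by $W$. Let $\Delta$ be the diameter,
in this subgraph, of the finite set $W_0=W\cap\{|\pi_i|\le r\}$. For $n>r$,
take a shortest path from $\{\pi_i\le-n\}$ to $\{\pi_i\ge n\}$. It is
self-repelling. Index it so that its first site with $\pi_i\ge0$ has index
$0$. This site lies in $W_0$.

Sites with negative index have $\pi_i<0$. Sites with index larger than
$\Delta$ are not in $W_0$, because the path is a shortest one. By (B1), and
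since the path ends in $\{\pi_i\ge n\}$, they all have $\pi_i>r$. The lengths
of both halves of the path tend to infinity with $n$. By local finiteness, a
subsequence of these paths converges to a doubly-infinite self-repelling path
with the same two sign properties. This path visits each set
$\{|\pi_i|\le t\}$ only finitely often, so $\pi_i$ tends to $-\infty$ and
$+\infty$ along its two ends. \fbox{}

\bigskip
\noindent{\bf Proof of Lemma~\ref{equivalent}.}
Call a pair $(S^-,S^+)$ as in (b) a {\bf tight pair} in direction $i$ if
exactly one edge of $G$ joins the two sets. We make two observations.

First, a tight pair in direction $i$ contains a bridge of width $m$ in that
direction, for every large $m$. Indeed, take $m\ge2r$ so large that
$\pi_i\le m-3r$ on $S^-$ and $\pi_i\ge-m+3r$ on $S^+$. Let $\Pi^\pm$ be a
path in $S^\pm$ from the endpoint of the joining edge to a site with
$\pm\pi_i\ge m$.

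Second, a bridge of width $m$ in one direction $j$ gives a tight pair in
every direction $i$. Let $z^\pm$ be the position of a site of $\Pi^\pm$ with
$\pm z_j^\pm\ge m$, and put
\[
S^\pm=\Pi^\pm\cup I(\{z^\pm\pm k\e_i:k\ge0\}).
\]
These sets are connected, and $\pi_i\to\pm\infty$ on $S^\pm$. The two rays
stay in the half-spaces $\{\pm z_j\ge m\}$. By~(\ref{saturate}), the sets are
therefore disjoint and joined only by the edge of the bridge.

Cutting the path in (a) at an extra edge gives a tight pair, so (a) implies
(c) by the first observation. The two observations together show that (c)
implies (d), and the second shows that (d) implies (b).

Finally, assume (b) and apply Lemma~\ref{extraction} to $S^-\cup S^+$. One
end of the resulting path eventually lies in $S^-$, and the other in $S^+$.
So the path uses an edge between the two sets, and this edge is extra. Hence
(a) holds. \fbox{}

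\end{document}
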